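\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sui}{\medskip\noindent}

\title{Korobkov's developability theorem fails in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Korobkov, a $C^1$ function of two variables whose gradient range has empty interior is developable: every point lies on a segment along which the gradient is constant. We show that this does not extend to high dimension. For $n\geq200$ we construct $C^1$ functions on the closed ball of $\R^n$ whose gradient range is nowhere dense and whose graph contains no segment at all. They approximate uniformly any smooth function whose Hessian has everywhere ten eigenvalues of each sign.
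\end{abstract}

\maketitle

\section{Introduction}

In 1959, Hartman and Nirenberg \cite{HN} studied the $C^2$ functions $u$ on a domain of $\R^n$ with $\det D^2u=0$. Their graphs are ruled, and $\nabla u$ is constant along the rulings. The hypothesis can be stated without second derivatives: it says that the range of $\nabla u$ has empty interior. It is thus natural to ask whether the conclusion holds for $C^1$ functions.

For $n=2$ the answer is yes. Pogorelov \cite[Ch.~IX]{P} proved it when the gradient range has measure zero, and Korobkov \cite{K07} proved it in general in 2007. For $n\geq3$ the results we know of need one of the following extra assumptions.

\begin{enumerate}
\item The gradient range is one-dimensional. Korobkov \cite{K09} studies this case and obtains hyperplanes as level sets of the gradient.
\item The function has second derivatives in a weak sense. Following Pakzad \cite{Pak}, developability results were obtained by Jerrard \cite{J} for Monge--Amp\`ere functions and by Jerrard and Pakzad \cite{JP} in Sobolev classes.
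\end{enumerate}

\noindent To our knowledge, the question for general $C^1$ functions was open in every dimension $n\geq 3$.

\medskip

We answer it negatively for all $n\geq200$. Theorem~\ref{thm:main} gives $C^1$ functions with nowhere dense gradient range which are not affine on any segment. They can be taken uniformly close to a nondegenerate quadratic form. We make no attempt to optimize the number $200$. Two questions remain open: the dimensions $3\leq n<200$, and Pogorelov's stronger hypothesis, since we do not control the measure of the gradient range.

\subsection*{Idea of proof}
We remove a dense sequence of values $c$ from the gradient range of a smooth function, one at a time. To remove $c$ we push each critical point of $u-c\cdot x$ out of the ball along a path, as one does to find functions without critical points on open manifolds \cite{H}. The perturbation has to be $C^0$-small, so the path has to stay in the critical level. The $C^1$-size of the perturbation is then comparable with the oscillation of $\nabla u$ along the path. The main task is to make this oscillation tend to $0$, for all starting points at once.

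We obtain the paths from chains of small surfaces, called patches, on which $u$ is a saddle. If a patch is almost tangent to the levels of $u-p\cdot x$, a perturbation in a thin tube makes the gradient almost equal to $p$ on it. This uses logarithmic cut-offs, as in the local flexibility lemma of Gromov and B\"ar--Hanke \cite{G,BH}. The tube contains new points, where the gradient takes all values between $\nabla u$ and $p$, and they need chains too. So we let the target $p$ move towards $\nabla u$ at any step of a chain. An invariant cone shows that all the resulting chains still leave the ball. Hence a finite forest of patches serves all points, including those it creates. The constructions of maps with connected fibres, such as \cite{F}, follow a similar scheme without the gradient constraint.

Patches only exist if the Hessian keeps enough eigenvalues of each sign. Pushing a critical point along a curved path in a naive way loses one of them. We avoid this by digging along the path a valley whose depth decays exponentially.

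\subsection*{Notations}
We fix $n\geq200$. We let $\B$ be the closed unit ball of $\R^n$, and $B(p,r)$ the open ball of centre $p$ and radius $r$. A smooth function is \emph{saddle} at a point if its Hessian there has at least $10$ positive and $10$ negative eigenvalues. We let $\cS$ be the set of smooth functions defined near $\B$ and saddle at all points of $\B$. Norms of functions are taken on $\B$. We set $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

For any $\eps>0$ there is a smooth nonincreasing function $\chi$ on $[0,\infty[$, equal to $1$ near $0$, with support as close to $0$ as we like, such that $|\rho\chi'(\rho)|+|\rho^2\chi''(\rho)|\leq\eps$. We call it a \emph{logarithmic cut-off}.

\section{Patches and thin perturbations}

\subsection{Patches}
A \emph{patch} is a smooth map $\varphi$ to $\R^n$ defined near a compact set $\Delta\subset\R^2$. Its boundary is $\varphi(\partial\Delta)$. It \emph{passes through} the points of $\varphi(\operatorname{Int}\Delta)$.

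\begin{definition}
Let $u\in\cS$ and $\delta>0$. A patch is \emph{$\delta$-admissible} if, in suitable linear coordinates on $\R^2$,
\[
\bigl\|D^2\bigl((u-p\cdot x)\circ\varphi\bigr)(\xi)-J\bigr\|<1/10
\]
whenever $\xi\in\Delta$, $\varphi(\xi)\in\B$ and $|p-\nabla u(\varphi(\xi))|\leq\delta$.

For an open set $D\subset\R^n$ we set $\cG_0=\R^n\setminus\B$. We obtain $\cG_{l+1}$ by adding to $\cG_l$ the points through which passes a $\delta$-admissible patch with boundary in $\cG_l$ and with $\nabla u(\varphi(\Delta)\cap\B)\subset D$. We set $\cG(D)=\bigcup_l\cG_l$ and
\[
\omega(x)=\omega_{u,\delta}(x)=\inf\{r;\ x\in\cG(B(\nabla u(x),r))\},
\]
with $\omega=0$ outside $\B$.
\end{definition}

Admissibility is stable under $C^2$-small changes of $\varphi$ and $u$. Translating patches, we see that the $\cG_l$ are open and that $\omega$ is upper semicontinuous. For an admissible patch through $x\in\B$ we have
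\begin{equation}\label{eq:concat}
\omega(x)\leq\sup_{\varphi(\Delta)\cap\B}|\nabla u-\nabla u(x)|+\sup_{\varphi(\partial\Delta)}\omega .
\end{equation}

\begin{lemma}\label{lem:stable}
Let $Z\subset\cG(D)$ be compact.

\noindent{\rm(i)} The chains of patches starting from $Z$ can be taken of bounded length, in compact families of translates of finitely many patches, and ending in a compact subset of $\cG_0$. In particular the inclusion $Z\subset\cG(D)$ survives $C^2$-small perturbations of $u$.

\noindent{\rm(ii)} Let $\Sigma$ be a compact subset of a finite union of curves and surfaces, disjoint from $Z$. Then the inclusion survives all perturbations of $u$ supported in a small enough neighbourhood of $\Sigma$.

The same stability properties hold for an inequality $\omega<r$ on $Z$.
\end{lemma}
\begin{proof}
We argue by induction on $l$ such that $Z\subset\cG_l$. For $x\in Z\cap\B$ we take a patch through $x$ with boundary in $\cG_{l-1}$. In case (ii) we perturb it, keeping $x$, so that it misses $\Sigma$; this is possible since $2+2<n$. Its small translates serve a neighbourhood of $x$. Finitely many such neighbourhoods cover $Z\cap\B$. The corresponding boundaries form a compact subset of $\cG_{l-1}$, disjoint from $\Sigma$ in case (ii), and the induction hypothesis applies to it. For the last assertion we cut $Z$ into small compact pieces and use one ball $D$ for each piece.
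\end{proof}

\begin{lemma}\label{lem:max}
Let $N$ be compact, with $\partial N\subset\cG(D)$ and $\nabla u(N\cap\B)\subset D$. Then $N\subset\cG(D)$.
\end{lemma}
\begin{proof}
Otherwise $|x|$ has a maximum on the compact set $N\setminus\cG(D)$, at a point $x\in\B\cap\operatorname{Int}N$. We choose a plane orthogonal to $x$ on which $D^2u(x)$ has signature $(1,1)$. A small flat disc centred at $x$ and parallel to this plane is admissible for any $\delta$. Its boundary points are in $N$ and have norm $>|x|$, so they are in $\cG(D)$. Hence $x\in\cG(D)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:path}
Let $x_0\in\B$ and $p=\nabla u(x_0)$. We assume $\omega(x_0)<r\leq\delta$. Then there is a path from $x_0$ to a point outside $\B$ along which $u-p\cdot x$ is constant and $|\nabla u-p|<r$.
\end{lemma}
\begin{proof}
It is enough to see that, from any point of a patch, a level curve leads to the boundary of the patch or out of $\B$. Let $G$ be the gradient of $(u-p\cdot x)\circ\varphi$. Exchanging the coordinates, or changing both their signs, preserves $J$. So we can assume $|G_1|\leq G_2$ at the starting point. We follow the level curve with velocity $(1,-G_1/G_2)$. (If $G=0$ at the start, we are at a nondegenerate saddle and we take the branch close to the positive first axis.) The derivative of $G$ is $(-G_1/G_2,1)$, up to an error less than $1/5$. Hence $G_2$ increases and $|G_1|\leq G_2$ persists. Since $\xi_1$ increases at unit speed, the result follows.
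\end{proof}

\subsection{Thin perturbations}

\begin{lemma}\label{lem:thin}
Let $\Sigma$ be a compact subset of a surface, and let $U$, $F$, $f$ be smooth near $\Sigma$, with $F$ valued in $\R^n$. We set $\rho=|F|$ and assume:
\begin{itemize}
\item $U$ is saddle, $F^{-1}(0)=\Sigma$, $\|DF\|\leq1.1$ on $\Sigma$ and $f=O(\rho)$;
\item $\Pi F(x)=\Pi(x-y)$, for a point $y$ and an orthogonal projection $\Pi$ with $\dim\ker\Pi\leq14$.
\end{itemize}
Then there is a smooth field of quadratic forms $Q_x$ with the following property. For any small $\alpha>0$ there are a logarithmic cut-off $\chi$ and a smooth function $\psi$, constant near $0$, both supported in $[0,\alpha]$, such that
\[
|\rho\chi'|+|\rho^2\chi''|+|\rho\psi|+|\rho^2\psi'|+|\rho^3\psi''|\leq\alpha
\]
and $U'=U+\chi(\rho)f+\psi(\rho)\,Q_x(\Pi(x-y))$ is saddle. We have $\nabla U'=\nabla U+\chi(\rho)\nabla f+O(\alpha)$.
\end{lemma}
\begin{proof}
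(i) We fix $\Lambda$ large and then $\tau$ small. We cover a neighbourhood of $\Sigma$ by small open sets, with multiplicity at most $3$, and take a partition of unity $(\phi_i)$ subordinate to them. On the $i$-th set, $D^2U$ is uniformly positive on a fixed $10$-plane and uniformly negative on another one. Let $S_i$ be the sum of these two planes and $\Pi_i$ the orthogonal projection onto $\Pi S_i$.

We set $T_x=k(\sum\phi_i(x)\Pi_i)$, where $k$ is smooth, $0\leq k\leq1$, $k(0)=1$ and $k=0$ on $[\tau,\infty[$. Then $\mathrm{id}-T_x$ has rank at most $60$. If $\phi_i(x)\geq1/3$, then $\|T_x\Pi_iT_x\|\leq3\tau$, so $|T_x\Pi e|^2\leq3\tau|e|^2$ for $e\in S_i$. We define $Q_x=Q_0\circ T_x$, where $Q_0$ is a diagonal form with coefficients $\pm1$, at least $100$ of each sign.

\sui(ii) As $\rho$ decreases, we first let $\psi$ grow from $0$ to $\Lambda+1$, with $|\rho\psi'|+|\rho^2\psi''|\leq\tau$. We keep it constant until it meets $\alpha'/\rho$, where $\alpha'$ is very small. We then follow $\alpha'/\rho$ over a long range of scales, and finally make $\psi$ constant. We round the corners so that $|\rho\psi'|\leq\frac32\psi$ where $\psi\geq\Lambda$. We choose $\chi$ with $|\rho\chi'|+|\rho^2\chi''|\leq\eps\ll\alpha'$, varying only where $\psi=\alpha'/\rho$.

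Where $\psi\leq\Lambda$ we have $\chi=0$. There $D^2U'-D^2U$ is $O(\Lambda\tau)+o(1)$ on a suitable $S_i$, as $\alpha\to0$. So $U'$ is saddle.

Where $\psi\geq\Lambda$, let $e$ be a unit vector in one of the two eigenspaces of $Q_0$, with $T_x\Pi e=e$ and $e\perp\nabla\rho$. These conditions leave at least $100-75$ dimensions for each sign. We have $|Q_x(\Pi(x-y))|\leq\rho^2$ and $\rho|D^2\rho(e,e)|\leq1.21+o(1)$. So the Hessian of the last term of $U'$ at $(e,e)$ has the sign of $Q_0(e)$, and its absolute value is at least $(2-\frac32\cdot1.21-o(1))\psi\geq\psi/10$. This dominates $D^2(U+\chi f)=O(1)+O(\psi\eps/\alpha')$.
\end{proof}

\section{Statements}

\begin{theorem}\label{thm:main}
Let $n\geq200$, $u_0\in\cS$ and $\eps>0$. There exists $u\in C^1(\B)$ with $\|u-u_0\|_{C^0}<\eps$ such that $\nabla u(\B)$ is nowhere dense in $\R^n$ and $u$ is not affine on any segment of positive length.
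\end{theorem}

The Gauss map of a graph is the gradient followed by a diffeomorphism onto an open hemisphere. Hence we obtain:

\begin{corollary}
For $n\geq200$ there is a $C^1$ hypersurface of $\R^{n+1}$ which has a nowhere dense Gauss image and contains no segment.
\end{corollary}

The theorem follows from the next two propositions, proved in \S\ref{sec:refine} and \S\ref{sec:remove}.

\begin{proposition}\label{prop:refine}
Let $u\in\cS$ with $\omega_{u,\delta}<\delta/3$, and let $c\notin\nabla u(\B)$. There exists $d>0$ with the following property. For any $K\geq1$ and any small enough $\delta'>0$, there is $u'\in\cS$ such that, on $\B$,
\[
\omega_{u',\delta'}<\delta'/K,\quad|u'-u|\leq\delta',\quad|\nabla u'-\nabla u|\leq2\delta,\quad|\nabla u'-c|\geq d .
\]
\end{proposition}

\begin{proposition}\label{prop:remove}
There is a constant $K_n$ with the following property. Let $u\in\cS$ with $\omega_{u,\delta}<\delta/K_n$, and let $O\subset\R^n$ be open and nonempty. Then there are $c\in O$ and $u'\in\cS$ such that
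\[
c\notin\nabla u'(\B),\qquad\omega_{u',\delta}<\delta/3,\qquad\|u'-u\|_{C^1}\leq\delta .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(O_j)_{j\geq1}$ be a basis of open sets of $\R^n$. By Lemma~\ref{lem:max}, applied to $N=2\B$, we have $\omega_{u_0,\delta_0}<\delta_0/3$ for $\delta_0$ large. We pick $c_0\notin\nabla u_0(\B)$ and set $\eps_0=\eps$.

Assume that $u_j,\delta_j,c_j,\eps_j$ are given. Proposition~\ref{prop:refine} gives $d_j$. With $K=K_n$ and a small $\delta_{j+1}<\min(\delta_j,d_j,\eps_j)/10$, it gives a function $\tilde u_j$. We apply Proposition~\ref{prop:remove} to $\tilde u_j$ and $O_{j+1}$, and get $c_{j+1}$ and a new function. We let $u_{j+1}$ be a generic $C^\infty$-small perturbation of it. By Lemma~\ref{lem:stable} the conclusions of the proposition persist, with $\|u_{j+1}-\tilde u_j\|_{C^1}\leq2\delta_{j+1}$.

The pairs $(x,e)$ with $|e|=1$ form a manifold of dimension $2n-1$. By jet transversality, the $2n$ equations $\partial_e^ku_{j+1}(x)=0$, $2\leq k\leq2n+1$, have no common solution. So $u_{j+1}$ is not affine on any segment. By compactness there is $\eps_{j+1}>0$ such that no function $\eps_{j+1}$-close to $u_{j+1}$ is affine on a segment of length $1/(j+1)$.

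The sequence $(u_j)$ converges in $C^1(\B)$ to a function $u$. We have $|u-u_j|\leq6\delta_{j+1}<\eps_j$ and $|\nabla u-\nabla\tilde u_j|\leq8\delta_{j+1}<d_j$. Thus $u$ is not affine on any segment, and the compact set $\nabla u(\B)$ misses the dense set $\{c_j\}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:refine} -- reducing the oscillation}
\label{sec:refine}

We cover $\B$ by finitely many compact sets, each contained in some $\cG(D)$ with $D$ a ball of radius $\delta/3$. We call \emph{guides} the patches given by Lemma~\ref{lem:stable}(i). By compactness they are admissible, with gradient in $D$, over a fixed neighbourhood of $\B$, and their chains end outside this neighbourhood. Near $\B$, the Hessian $D^2u$ has $10$ eigenvalues $\geq c_*$ and $10$ eigenvalues $\leq-c_*$, for some $c_*>0$.

We choose small numbers $\mu,r,\ell,\Theta,\lambda$, in this order. Only $\Theta$ and $\lambda$ depend on $K$. We set $h=\Theta\lambda$ and fix an integer $m\geq2\delta/\lambda$. In this section the constants in $O(\lambda)$ do not depend on $\Theta$ or $\lambda$.

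\subsection{A forest of patches}
We set $N(s,s')=(|s|/\mu+|s'|)/\lambda$. Let $b$ be a fixed smooth function of $(s/\lambda,s'/\lambda)$, equal to $0$ on $\{N\leq1/4\}$ and to $1$ on $\{N\geq1/2\}$.

A \emph{node} consists of a centre $y$, a target $p$, a unit vector $t$, a vector $v\perp t$, a guide $\Phi$ with a parameter $\eta\in\R^2$, and a unit vector $\zeta$. We set
\[
g=\nabla u(y)-p,\qquad G=D\Phi(\eta)^Tg,\qquad H=D^2u(y).
\]
We write $y=\Phi(\eta)+o+w$, where $o$ is the sum of the vectors $hr\zeta$ over the ancestors of the node.

\sui\emph{The patch of a node.} Let $\alpha_1,\alpha_2$ be the points of $[-1,1]$ nearest to $G_1/G_2$ and $\zeta\cdot g/G_2$. If $G_2\leq0$ we take $\alpha_1=\alpha_2=0$. We set
\[
\dot\eta=(1,-\alpha_1-r\alpha_2),\qquad X=D\Phi(\eta)\dot\eta+r\zeta .
\]
We choose a unit vector $e$ such that $|H(e,e)|\geq c_*$, with the sign opposite to that of $H(t,t)$, and orthogonal to the eight vectors
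\begin{equation}\label{eq:eight}
t,\quad Ht,\quad v,\quad g,\quad w,\quad H\partial_1\Phi(\eta),\quad H\partial_2\Phi(\eta),\quad H\zeta .
\end{equation}
The patch $P$ of the node is defined on the rhombus $\{N\leq1\}$ by
\[
\varphi(s,s')=y+st+s'e+h\,b(s,s')X+b'(s,s')\,e' .
\]
The last term is specified below, and is as $C^2$-small as we like.

\sui\emph{Roots.} Their centres form a finite $h$-net of $\B$. We take $p=\nabla u(y)$, $v=0$, $H(t,t)\geq c_*$, and a first guide with $\Phi(\eta)=y$. We take $b'=1$.

\sui\emph{Children.} If $P$ misses $\B$, the node has no children. Otherwise its \emph{rims} are the polygons $\Gamma_j=\varphi(\{N=3/4+j/4m\})$, $1\leq j\leq m$. We cut each rim into at most $M$ segments of length $\leq\mu\lambda/4$, where $M$ only depends on $\mu$. Each segment of $\Gamma=\Gamma_j$ gives a child, as follows.
\begin{itemize}
\item Its centre and its vector $t$ are the midpoint and the direction of the segment. Its function $b'\geq0$ vanishes exactly on the corresponding segment of the $s$-axis, and is $1$ on $\{N\geq1/2\}$.
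\item Its target is $p_\Gamma=\nabla u(y)-\frac jmg$. Its vector $v$ is the orthogonal projection $v_\Gamma$ of $-\frac jmg$ onto $\{t,e\}^\perp$.
\item Its parameter is $\eta+h\dot\eta$, unless this step meets the boundary of the guide. In that case we pass to the next guide of the chain, through the boundary point which is met first.
\end{itemize}

Each time we enter a guide we normalize its coordinates so that $|G_1|\leq G_2$, as in Lemma~\ref{lem:path}. The vector $\zeta$ is inherited, except that it is renewed when we enter a guide and then every $\lfloor\ell/h\rfloor$ generations. A new $\zeta$ is chosen with
\begin{equation}\label{eq:zeta}
H(\zeta,\zeta)\geq c_*,\qquad\zeta\perp\nabla u(y)-c,\ \ p-c,\ \ H\partial_1\Phi(\eta),\ \ H\partial_2\Phi(\eta).
\end{equation}

We build the patches one after the other and take $e'$ generic in $v^\perp$. Since $n-1>4$, the part $\{b'>0\}$ of a patch misses all the previous patches. Hence a patch only meets its parent, along its segment, two siblings, at the ends of its segment, and its children. Near a rim $\Gamma$, the parent and the children all lie in one hyperplane orthogonal to $v_\Gamma$.

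\begin{lemma}\label{lem:forest}
The forest is finite. At every node we have
\[
|g|<\delta,\qquad|H(t,t)|\geq c_*/2,\qquad v=-g+O(\lambda),\qquad g\cdot X=O(\lambda).
\]
The distance from $c$ to the segment $[\nabla u(y),p]$ is at least $2d$, where $d>0$ does not depend on $\Theta$ or $\lambda$.
\end{lemma}
\begin{proof}
We follow one branch.

\sui(i) The coordinate $\eta_1$ increases by $h$ at each step. So the chain of guides ends after at most $C/h$ steps.

The vector $t$ of a child is $(\pm e\pm\mu t)/\sqrt{1+\mu^2}$. This gives $|H(t,t)|\geq c_*/2$. Let $q$ be one of the last five vectors in \eqref{eq:eight}. In one step $q$ changes by $O(\lambda)$, after multiplication by $j/m$ in the case of $g$. The exceptions are the last three vectors at a renewal of $\zeta$. Since $e\perp q$, the new value of $|q\cdot t|$ is at most $\mu|q\cdot t|+O(\lambda)$. Hence $g\cdot t$ and $w\cdot t$ are $O(\lambda)$, and in particular $v=-g+O(\lambda)$. For the last three vectors we get $q\cdot t=O(\lambda+2^{-k})$, where $k$ is the number of steps since $q$ last jumped.

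The centre moves by $hX+\sigma$, with $\sigma\in\operatorname{span}(t,e)$ and $|\sigma|\leq\lambda$ (we neglect $e'$). So $w$ changes by $\sigma+O(\lambda^2)$, except at the boundedly many changes of guide, where it changes by $O(\lambda)$. Since $w\cdot\sigma=O(\lambda^2)$, we obtain $|w|\leq C\sqrt{\lambda/\Theta}$. We also have $|o|\leq Cr$. Thus $y$ stays close to $\Phi(\eta)$, and the branch leaves $\B$ before the chain of guides ends.

The target lies in the convex hull of the gradients at the centres met so far, hence close to $D$. So $|g|<\delta$ and $|p-\nabla u(\Phi(\eta))|<\delta$.

\sui(ii) In one step $g$ is multiplied by $j/m$ and then increased by $H(hX+\sigma)+O(\lambda^2)$. The multiplication does not affect $\alpha_1$ and $\alpha_2$. Since the guide is admissible, $G$ is multiplied by $j/m$ and then increased by
\[
h(-\alpha_1,1)+\text{error},\qquad|\text{error}|\leq h/5+O(2^{-k}\lambda),
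\]
where $k$ counts the steps in the current guide.

Let $A_1=|G_1|-G_2$. It is $\leq0$ when we enter the guide. Without the last error term, the increment decreases $A_1$ if $A_1\geq2h$, and leaves it below $3h$ otherwise. The last error terms have sum $O(\lambda)$. Hence $A_1\leq O(\lambda)$.

Let $A_2=|\zeta\cdot g|-G_2$. At a renewal $\zeta\cdot g=0$, so $A_2\leq A_1$. Until the next renewal \eqref{eq:zeta} gives $|\zeta\cdot HX|\leq C(r+\ell)<1/5$. So the increments decrease $A_2$, up to errors with sum $O(\lambda)$, and $A_2\leq O(\lambda)$. These two bounds imply
\[
g\cdot X=(G_1-\alpha_1G_2)+r(\zeta\cdot g-\alpha_2G_2)=O(\lambda).
\]

\sui(iii) Let $a_0,p_0$ be the values of $\nabla u(y),p$ at a renewal, and $d_0$ the distance from $c$ to $[a_0,p_0]$. There is a unit vector $q_0$ such that $q_0\cdot(z-c)\geq d_0$ for $z\in[a_0,p_0]$. Until the next renewal we have $\zeta\cdot HX\geq rc_*/2$, because $\ell\ll r$. After $k$ steps the gradient $a_k$ at the centre thus satisfies
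\[
\zeta\cdot(a_k-a_0)\geq khrc_*/2-o(1),\qquad|a_k-a_0|\leq Ckh+o(1),
\]
as $\lambda\to0$. We set $q=q_0+(2C/rc_*)\zeta$. By \eqref{eq:zeta} we have $q\cdot(z-c)\geq d_0-o(1)$ for $z=p_0$ and for all $z=a_k$. By convexity this holds on all the segments $[\nabla u(y),p]$ up to the next renewal. So the distance to $c$ is divided by at most $2|q|$. The number of renewals is bounded independently of $\Theta$ and $\lambda$, and the distance is bounded below at the roots.
\end{proof}

We will take $\delta'=C_3K\lambda$, where $C_3$ does not depend on $\Theta$. We have $D^2\varphi=hX\,D^2b$, up to the negligible term. If $\tilde p$ is within $2\delta'$ of $[\nabla u(y),p]$, the lemma shows that the Hessian of $(u-\tilde p\cdot x)\circ\varphi$ is
\begin{equation}\label{eq:adm}
\operatorname{diag}\bigl(H(t,t),H(e,e)\bigr)+O(C_3K\Theta)+O(\lambda).
\end{equation}
For $\Theta$ small it is within $1/20$ of $J$ in suitable coordinates.

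\subsection{The perturbation}
We treat the patches which are not roots one at a time, children before parents. Each one gives a perturbation, much thinner than the previous ones. We let $U$ be the current function. From now on $\cG$ and $\omega$ refer to $U$ and $\delta'$. We fix small disjoint compact neighbourhoods $W_\Gamma$ of the rims. The set $W_\Gamma$ only meets the parent and the parts $\{N<1/4\}$ of the children on $\Gamma$.

The treatment of a patch $P$ produces a cut-off function $\chi_P$. We set $a_\Gamma=1-\prod(1-\chi_P)$, where the product runs over the treated children on $\Gamma$. We will keep the following property:
\begin{equation}\label{eq:keep}
\begin{minipage}{0.85\textwidth}
$U=u$ on the patches which are not yet treated. Until the parent of $\Gamma$ is treated, $\nabla U$ is as close as we like to $\nabla u+a_\Gamma v_\Gamma$ on $W_\Gamma$.
\end{minipage}
\end{equation}

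Let $P$ be the next patch, a child on a rim $\Gamma$. We define $A\colon\R^2\to[0,1]$ by $A=a_\Gamma\circ\varphi$ over $W_\Gamma$, by $A=\frac jma_{\Gamma_j}\circ\varphi$ over $W_{\Gamma_j}$, by $A=0$ on the rest of the rhombus, and by $A=1$ outside it. Then $A=1$ near $\{N=1\}$. (If $P$ has no children we let $A$ grow to $1$ near $\{N=1\}$ in any way; this happens outside $\B$.)

The surface $\varphi(\R^2)$ is a graph of small slope over $\operatorname{span}(t,e)$. So we can write any point as
\[
x=\varphi(\xi)+\varrho\nu,\qquad\varrho\geq0,\quad|\nu|=1,\quad\nu\perp t,e .
\]
Let $\Delta_0$ be a slightly smaller rhombus, whose interior contains the support of $1-A$. Let $\beta\geq0$ be a $C^2$-small smooth function with zero set $\Delta_0$. We apply Lemma~\ref{lem:thin} with
\[
\Sigma=\varphi(\Delta_0),\qquad F=\varrho\nu+\beta(\xi)t,\qquad f=(1-A(\xi))\,v\cdot\varrho\nu .
\]
We take for $\ker\Pi$ the span of the vectors $t,e,e',X$ of $P$ and of its two adjacent siblings, and of the vectors $t,e$ of its parent. We obtain the next function $U'$, and we set $\chi_P=\chi(\rho)$.

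Near $\Gamma$ we have $v\cdot\varrho\nu=v\cdot(x-y)$. So $U'-U$ vanishes on the parent and on the siblings, and \eqref{eq:keep} is preserved. If $P$ meets $\B$ we have, near $\Sigma$,
\begin{equation}\label{eq:grad}
\nabla U'=\nabla u+a\,v+O(\lambda),\qquad\text{where } a=A(\xi)+(1-A(\xi))\chi(\varrho).
\end{equation}

Let $u'$ be the final function. It belongs to $\cS$ and is as $C^0$-close to $u$ as we like. By \eqref{eq:grad} and Lemma~\ref{lem:forest} we have $|\nabla u'-\nabla u|\leq2\delta$ and $|\nabla u'-c|\geq d$. It remains to bound $\omega$.

\subsection{The bound on $\omega$}
When we treat $P$, we first fix a small neighbourhood $V_P=\{\rho\leq\rho_1\}$ of $\Sigma$. Only then do we choose $\alpha\ll\rho_1$ in Lemma~\ref{lem:thin}.

\begin{lemma}\label{lem:omega}
There are constants $C_1,C_2$, independent of $\Theta$ and $\lambda$, such that these choices can be made with the following properties at every step. Let $\Gamma$ be a rim whose parent is not treated and which has $i$ treated children. Let $x\in W_\Gamma$ belong to $V_P$ for one of them.
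\begin{itemize}
\item[(a)] If $(1-a_\Gamma(x))|v_\Gamma|\leq3\lambda$, then $x\in\cG(B(p_\Gamma,C_1\lambda))$.
\item[(b)] In any case $\omega(x)<iC_2\lambda$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] $\omega<(M+1)C_2\lambda$ on $V_P$, for all treated $P$.
\item[(d)] Through any point of $\B$ outside the interiors of these $V_P$ passes a patch of diameter $O(\lambda)$, admissible for $u$, which coincides with a root on $\{N\geq2/3\}$ and misses the support of $U-u$ on $\{N\leq2/3\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) At the start, (d) is given by the patches $\varphi+(1-b)(x-\varphi(0))$, where $\varphi$ is a root with $|x-\varphi(0)|\leq2h$. They satisfy \eqref{eq:adm} because $g=0$ at a root.

Now we treat $P$. Outside the interior of $V_P$, properties (a)--(c) concern compact sets disjoint from $\Sigma$. They persist for $\alpha$ small, by Lemma~\ref{lem:stable}(ii). This includes (a) and (b) for the rims of $P$. Property (d) persists for the same reason: we perturb the patch on $\{N<2/3\}$ so that it misses $\Sigma$, we reach nearby points by adding a multiple of $1-b$, and we use compactness. It remains to consider a point $x=\varphi(\xi_0)+\varrho_0\nu$ of $V_P\cap\B$.

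\sui(ii) Before choosing $\rho_1$ we fix a fine partition of unity $(\phi_k)$ on $\R^2$, such that $A$ varies by less than $1/m$ on each support. For constants $\varrho_k\in[0,\rho_1]$ we set
\[
\varrho(\xi)=\textstyle\sum_k\varrho_k\phi_k(\xi),\qquad\tilde\varphi=\varphi+\varrho\nu .
\]
We claim that $\tilde\varphi$ is admissible for $U'$. For $\rho_1$ small, $\tilde\varphi$ is $C^2$-close to $\varphi$, and $U\circ\tilde\varphi$ is $C^2$-close to $U\circ\varphi=u\circ\varphi$. The function $(U'-U)\circ\tilde\varphi$ is a combination of $\chi(\rho)\varrho$ and $\psi(\rho)\varrho^2$ with $C^2$-bounded coefficients, where $\rho^2=\varrho^2+\beta^2$. The derivatives of order $j\leq2$ of these two functions of $(\varrho,\beta)$ are $O(\rho^{1-j})$ and $O(\alpha\rho^{1-j})$ respectively. Since $\varrho\geq0$ we have $|\nabla\varrho|^2\leq2\|D^2\varrho\|_\infty\varrho$, and the same holds for $\beta$. Both are $C^2$-small, so $(U'-U)\circ\tilde\varphi$ is $C^2$-small, uniformly for $\alpha$ small. The claim now follows from \eqref{eq:adm} and \eqref{eq:grad}.

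We let $a_0$ be the value at $x$ of the function $a$ in \eqref{eq:grad}. We recall that $|v|/m\leq\lambda$.

\sui(iii) Assume $(1-a_0)|v|\leq4\lambda$. We take $\varrho_k=\varrho_0$ if $\xi_0\in\operatorname{supp}\phi_k$, and $\varrho_k=0$ otherwise. Then $a\geq a_0-1/m$ along $\tilde\varphi$. So $|\nabla U'-p|<C_1\lambda$ along $\tilde\varphi$, for a constant $C_1$ which only depends on the constants in \eqref{eq:grad} and Lemma~\ref{lem:forest}. The boundary of $\tilde\varphi$ is the rim $\Gamma_m$, where $a_{\Gamma_m}=1$ and $p_{\Gamma_m}=p$. By (a) for this rim we get $x\in\cG(B(p,C_1\lambda))$, with the same $C_1$. This proves (a). It also proves (b) and (c) in the present case.

\sui(iv) Otherwise $a_1=a_0+3/m$ is less than $1$. We take $\varrho_k=\varrho_0$ if $\xi_0\in\operatorname{supp}\phi_k$. For the other $k$ we pick a point of $\operatorname{supp}\phi_k$. If $A\geq a_0$ at this point we take $\varrho_k=\rho_1$; if not, we choose $\varrho_k$ so that $A+(1-A)\chi(\varrho_k)=a_0$ there. We restrict $\tilde\varphi$ to $\{A\leq a_1\}$. Since $\chi$ is monotone, we have $|a-a_0|\leq3/m$ on this patch. So $\nabla U'$ varies by $O(\lambda)$ on it.

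On the boundary we have $A=a_1>0$ and $\varrho=\rho_1$. For $\rho_1$ small the boundary points thus lie in $W_\Gamma\cap V_{P'}$, for an earlier sibling $P'$, or in $W_{\Gamma_j}\cap V_{P'}$, for a child $P'$. They are outside the interior of $V_P$, so (b) holds for them. Now \eqref{eq:concat} gives (c), if $C_2$ is large.

If $x\in W_\Gamma$, let $j$ be the first index with $j/m>a_1$. We only keep the part of the patch inside $\Gamma_j$. It has no boundary near the rims of smaller index. At its boundary points near $\Gamma_j$ we have $(1-a_{\Gamma_j})|v_{\Gamma_j}|\leq2\lambda$, so $\omega=O(\lambda)$ there by (a). At the other boundary points, which only occur if $i>1$, we have $\omega<(i-1)C_2\lambda$. Now \eqref{eq:concat} gives (b).
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:refine}]
The rims of a root have $v_\Gamma=0$. By \eqref{eq:keep} the patches in (d) are thus admissible for $u'$, and $\nabla u'$ varies by $O(\lambda)$ on them. Property (a) applies to their boundary. Together with (c) and \eqref{eq:concat}, this gives $\omega<C_3\lambda=\delta'/K$ on $\B$, with $C_3$ independent of $\Theta$ and $\lambda$.
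\end{proof}

\section{Proof of Proposition~\ref{prop:remove} -- removing a value}
\label{sec:remove}

We use the functions $\kappa,E,\Omega,\varpi,\cV,\cF$ and the constants $b,\theta,L,\vartheta$ of the Appendix. They only depend on $n$.

\begin{lemma}\label{lem:push}
Let $f\in\cS$ and let $x_0\in\operatorname{Int}\B$ be a nondegenerate critical point near which $f$ is quadratic. We assume that a path in the level of $x_0$ joins $x_0$ to a point outside $\B$, meets no other critical point, and has $|\nabla f|<r$.

Then there is an arc $\gamma$ through $x_0$ in this level, on which $|\nabla f|<Lr$, with the following property. For any small neighbourhood $N$ of $\gamma$ there is $f'\in\cS$, as $C^0$-close to $f$ as we like, such that $f'=f$ outside $N$ and $0<|\nabla f'|<2Lr$ on $N\cap\B$.
\end{lemma}
\begin{proof}
(i) \emph{Coordinates.} We can assume that $f(x_0)=0$ and, changing the sign of $f$ if necessary, that the index $i$ of $x_0$ satisfies $10\leq i\leq n/2$. We fix $S>1$ such that
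\[
b(S^2-1)-\theta(S+1)^2-(S+1)\sup|E'|\geq1 .
\]
We can assume that $L$ is large compared with $S/b$.

We replace the path by a smooth embedded arc which begins with a straight segment. We choose affine coordinates $(s,t,z_-,z_+)$, with $z_-\in\R^{i-1}$, in which
\[
f=st-|z_-|^2+|z_+|^2
\]
near $x_0$ and the segment lies on the positive $s$-axis. Rescaling $s$ and $t$, we arrange that this holds near the part $-S\leq s\leq2$ of the axis. We let $\gamma$ be the arc extended back to $s=-S$. We have $|\nabla t|<r$.

Let $Q$ be a form with $11$ coefficients $+1$ and $11$ coefficients $-1$, in $22$ of the variables $z_+$. We cover $\gamma$, with multiplicity $2$, by subarcs on each of which $D^2f$ is positive on a fixed $10$-plane and negative on another one. We extend $s,z_\pm$ along $\gamma$, with $z_\pm=0$ on $\gamma$, so that $(s,f,z_-,z_+)$ are coordinates for $s>0$. Since Stiefel manifolds are connected, we can do this so that the differentials of the $22$ variables vanish on these $10$-planes.

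Let $\Lambda$ be large. Let $\eta(s)\in[0,1]$ be $0$ for $s\leq1/4$ and $1$ for $s\geq1/2$. We add to $f$ the function $\Lambda\eta(s)\chi\,Q(z_+)$, where $\chi$ is a logarithmic cut-off of the distance to $\gamma$. This function is $C^1$-small, and its Hessian is small on the $10$-planes. So the new $f$ is in $\cS$ and has no new critical point. From now on we work where $\chi=1$.

\sui(ii) \emph{The valley.} We set $T=2\log\Lambda$. Let $K(\sigma)$ be constant for $\sigma\leq-T-1$ and equal to $e^{-\sigma}$ for $\sigma\geq-T$, with $R_K=-K'/K$ nondecreasing. Let $\eps$ be small and $\sigma=(s-1)/\eps$. For $s\leq1$ we replace the coordinate $t$ by
\[
\tau=t+b\eps s+\eta(s)\bigl(|z_+|^2+\Lambda Q(z_+)\bigr)/s .
\]
Then $f$ is given by the first of the following formulas, and we define $V$ by the second:
\begin{align*}
f&=s\tau-b\eps s^2-|z_-|^2+(1-\eta)|z_+|^2,\\
V&=\psi_0(s)-\theta|z_-|^2+K(\sigma)|z_+|^2+\eps^2\Omega(\tau/\eps^2).
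\end{align*}
Here $\psi_0=-b\eps-\theta\eps(s-1)^2-\eps^2(1+E(\sigma))$. We have $0<\psi_0'\leq C\eps$ and $\psi_0''\leq-2\theta\eps$.

For $\sigma\geq-T-1$ we use the rescaled variables
\[
y=1+(f+b\eps)/\eps^2,\qquad Z_\pm=z_\pm/\eps,\qquad a=K(\sigma)|Z_+|^2 .
\]
For $\sigma\geq0$ we define $V=-b\eps+\eps^2(\cV(\sigma,y,Z_-,a)-1)$. On $-T-1\leq\sigma\leq0$, the first definition of $V$ has the same form, with $\cV$ changed by $O(\eps)$ in $C^2$ on bounded sets. We interpolate between the two definitions on $-1\leq\sigma\leq0$. Finally we let $f'$ be the smoothed minimum
\[
f'=V-\vartheta\kappa\eps^2\,\varpi\bigl((V-f)/\vartheta\kappa\eps^2\bigr),
\]
and we let $\beta=1-\varpi'\in[0,1]$ be the weight of $V$ in $df'$.

Where $\beta=0$, the functions $f'$ and $f$ agree to infinite order. The set $\{\beta>0\}$ contains $x_0$, shrinks to $\gamma$ as $\eps\to0$, and stays away from $s=-S$ by the choice of $S$. The other end of $\gamma$ is outside $\B$. So $f'$ extends by $f$ to a smooth function near $\B$. Near $\gamma$ we have $\nabla f'=f'_\tau\nabla t+o(1)$ for $s\leq1$, and $\nabla f'=\cF_y\nabla f+o(1)$ for $s\geq1$. Since $|\Omega'|\leq L$, we get $|\nabla f'|<2Lr$. In the rest of the proof we consider a point where $\beta>0$.

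\sui(iii) \emph{Critical points.} For $\sigma\geq-1$ there are none, by Lemma~\ref{lem:model}(i). At a critical point with $\sigma\leq-1$, the equations $f'_{z_\pm}=0$ give $z_\pm=0$. The other two equations are
\[
(1-\beta)s+\beta\Omega'=0,\qquad(1-\beta)(\tau-2b\eps s)+\beta\psi_0'=0 .
\]
The second one gives $\beta<1$. If $s\leq0$, the first one gives $\tau\geq0$, which contradicts the second. If $s>0$, then $x=\tau/\eps^2\leq0$, and $|V-f|<\vartheta\eps^2$ gives $\Omega(x)-x\geq1$. By \eqref{eq:steep} and the first equation, $\beta\leq2(1-\beta)s/L$. The left side of the second equation is then at most $(1-\beta)s\eps(-2b+2C/L)$, which is negative.

\sui(iv) \emph{The Hessian for $\sigma\leq-T-1$.} Here $K\geq\Lambda^2$ is constant, so $|z_+|^2=O(\eps/\Lambda^2)$. The Euclidean Hessian of $f'$ is its Hessian in the coordinates $(s,\tau,z)$ plus $f'_\tau D^2\tau$. The coordinate Hessian is at most $(1-\beta)D^2f+\beta D^2V$, since $\varpi$ is convex. On the $i$-plane $\{d\tau=0,\ dz_+=0\}$, the Euclidean Hessian is thus at most
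\[
\bigl(-2\theta\eps+O(\Lambda|z_+|^2)\bigr)ds^2-2\theta|dz_-|^2,
\]
which is negative definite. Now take the vectors in the $z_+$ directions which are orthogonal to $z_+$ and lie in an eigenspace of $Q$ on which $f'_\tau Q\geq0$. They form a space of dimension at least $10$, on which the Hessian is at least $2\beta K|dz_+|^2$.

\sui(v) \emph{The Hessian for $\sigma\geq-T-1$.} We describe a vector $W$ by $\dot\sigma=ds(W)$, $\dot Z=dz(W)$ and $\eps\dot y=df(W)$. We denote by $\dot a$ and $\ddot a$ the differential and the Hessian of $a(\sigma,Z_+)$ on $(\dot\sigma,\dot Z_+)$. For bounded components we have
\begin{equation}\label{eq:hess}
\begin{gathered}
D^2f'(W,W)=D^2\cF(\dot\sigma,\dot y,\dot Z_-,\dot a)+\beta\ddot a+\cF_yD^2f(W,W)+O(\eps\kappa),\\
D^2f(W,W)=2\Lambda Q(\dot Z_+)+H(\dot\sigma,\dot Z)+o(1).
\end{gathered}
\end{equation}
The form $H$ is bounded independently of $\Lambda$. For $\sigma\leq0$ it is $2|\dot Z_+|^2-2|\dot Z_-|^2$.

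We set $\nu=\Lambda|\cF_y|$. Since $\cF_y=1-\beta+\beta\Omega'$, the quantity $(K\beta+\nu)/\kappa$ is bounded below independently of $\eps$. Consider unit vectors $\dot Z_+\perp Z_+$ in the two eigenspaces of $Q$, with the other components zero. Then \eqref{eq:hess} gives $2(K\beta\pm\nu)+O(\nu/\Lambda)+O(\eps\kappa)$. So there are always $10$ positive directions. There are $10$ negative ones if $\nu\geq(1+\Lambda^{-1/2})K\beta$.

We now assume $\nu\leq(1+\Lambda^{-1/2})K\beta$. Then $\beta$ is bounded below independently of $\eps$. We only use vectors with $\dot Z_+=\frac12R_K\dot\sigma Z_+$. For them $\dot a=0$ and $\ddot a=-(\frac12R_K^2+R_K')a\dot\sigma^2$. Hence
\begin{equation}\label{eq:cancel}
\beta\ddot a+2\Lambda\cF_yQ(\dot Z_+)\leq\tfrac12R_K^2a\,(\nu/K-\beta)\,\dot\sigma^2\leq\Lambda^{-1/2}\beta a\,\dot\sigma^2 .
\end{equation}

If $\sigma\leq0$, we take the $i$-plane on which $d(y-y_c)=0$. We use $D^2y_c=-2|\dot Z_-|^2$ and the convexity of $\varpi$ to get
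\[
D^2\cF-2\cF_y|\dot Z_-|^2\leq-\beta\bigl(E''\dot\sigma^2+2\theta|\dot Z_-|^2\bigr).
\]
The remaining terms in \eqref{eq:hess} are at most $2\Lambda^{-1/2}\beta a\dot\sigma^2+o(1)$. Since $a=O(T)$ and $1/E''=O(T^2)$, the Hessian is negative definite on this plane.

If $\sigma\geq0$, then $\cF_y=O(\kappa/\Lambda)$, $a=O(\kappa)$ and $Z_+$ is bounded. We use Lemma~\ref{lem:model}(ii), the homogeneity \eqref{eq:homog} and compactness. For $\Lambda$ large they give an $i$-plane on which
\[
D^2\cF\leq-c_1\kappa\bigl(\dot\sigma^2+|\dot Z_-|^2+\dot y^2/\kappa^2\bigr),
\]
with $c_1>0$ independent of $\Lambda$ and $\eps$. By \eqref{eq:cancel} this dominates the other terms of \eqref{eq:hess}. Thus $f'\in\cS$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remove}]
We set $K_n=100L$ and $r=\delta/K_n$. For generic $c\in O$, the function $f=u-c\cdot x$ has finitely many critical points in $\B$. They are nondegenerate, interior to $\B$, and have distinct values. By a $C^2$-small perturbation we make $f$ quadratic near them. By Lemma~\ref{lem:stable} we still have $\omega<r$.

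Lemma~\ref{lem:path} gives the paths required in Lemma~\ref{lem:push}. The resulting arcs lie in distinct levels, so they are disjoint. We fix a compact neighbourhood $N$ of their union, on which $|\nabla f|<2Lr$. We apply Lemma~\ref{lem:push} in much smaller neighbourhoods of the arcs and set $u'=f'+c\cdot x$. Then $c\notin\nabla u'(\B)$ and $\|u'-u\|_{C^1}\leq\delta$.

By Lemma~\ref{lem:stable}(ii) we have $\omega_{u',\delta}<r$ outside the interior of $N$. Lemma~\ref{lem:max} then gives $N\subset\cG(B(c,3Lr))$. Hence $\omega_{u',\delta}\leq5Lr<\delta/3$ on $N$.
\end{proof}

\section{Appendix}

We define the model valley used in \S\ref{sec:remove}. We fix the following smooth functions of one variable.
\begin{itemize}
\item $\kappa$ equals $1$ for $\sigma\leq0$. The function $R=-\kappa'/\kappa$ is positive for $\sigma>0$, equals $1$ for $\sigma\geq6$, and satisfies $0\leq R'\leq1/5$.
\item $E=e^{6-\sigma}$ for $\sigma\geq0$, so that $E\geq\kappa$. For $\sigma\leq0$, $E'$ is bounded and $(1+\sigma^2)E''$ has a positive lower bound.
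\item $m=\kappa-2b\,m_0$, where $m_0(\sigma)=\sigma$ for $\sigma\leq1/2$ and $m_0=0$ for $\sigma\geq1$. For $b$ small we have $m'<0$ and $m\geq\kappa/2$.
\item $\varpi(x)=0$ for $x\leq-1$, $\varpi(x)=x$ for $x\geq1$, and $\varpi''>0$ in between.
\item $\Omega(x)=\sqrt{1+L^2x^2}-1$.
\end{itemize}
For $L\geq2$ we have
\begin{equation}\label{eq:steep}
\Omega(x)-x\geq1\ \Longrightarrow\ |x|\geq1/(L+1)\ \Longrightarrow\ |\Omega'(x)|\geq L/2 .
\end{equation}
For $(\sigma,y,z,a)\in\R\times\R\times\R^{i-1}\times[0,\infty[$ we set
\begin{gather*}
\psi=a-E-\theta\kappa|z|^2,\qquad y_c=m-\kappa|z|^2,\\
\cV=\psi+\kappa\,\Omega\bigl((y-y_c)/\kappa\bigr),\qquad
\cF=\cV-\vartheta\kappa\,\varpi\bigl((\cV-y)/\vartheta\kappa\bigr).
\end{gather*}
We write $\beta=\cF_a=1-\varpi'$. Where $\beta=0$ we have $\cF=y$. The set $\{\beta>0\}$ is bounded over bounded intervals of $\sigma$. For $\sigma\geq6$ and $k\geq0$ we have
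\begin{equation}\label{eq:homog}
\cF(\sigma+k,e^{-k}y,z,e^{-k}a)=e^{-k}\cF(\sigma,y,z,a).
\end{equation}

\begin{lemma}\label{lem:model}
We choose successively $b$ small, $\theta<b/2$ small, $L$ large and $\vartheta$ small. Then:

\noindent{\rm(i)} The function $\cF(\sigma,y,z,e^{-\sigma}|z_+|^2)$ of $(\sigma,y,z,z_+)$ has no critical point with $\sigma\geq-1$.

\noindent{\rm(ii)} At any point with $\sigma\geq0$ and $\cF_y=0$, the Hessian of $\cF$ in $(\sigma,y,z)$ has at least $i$ negative eigenvalues.
\end{lemma}
\begin{proof}
By \eqref{eq:homog} we can assume $\sigma\leq7$. The equation $\cF_y=0$ reads $1-\beta=-\beta\Omega'$. It implies $\beta>0$ and $y\leq y_c$.

\sui(i) At a critical point we have $\cF_z=\beta\psi_z+(1-\beta)(y_c)_z$. So $z=0$, and clearly $z_+=0$. If $\beta=1$, then $\cF_\sigma=-E'>0$. If $\beta<1$, then $|\cV-y|<\vartheta\kappa$. In that case \eqref{eq:steep} applies to $x=(y-y_c)/\kappa$ and gives $\beta\leq2/L$. Since $\Omega-x\Omega'$ is bounded, we get $\cF_\sigma=m'+O(1/L)+O(\vartheta)<0$.

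\sui(ii) We keep $a$ fixed. We have
\[
D^2\cF=\beta D^2\cV-\frac{\varpi''}{\vartheta\kappa}\bigl(d(\cV-y)+O(\vartheta)\bigr)^2+O(\vartheta).
\]
By compactness it is enough to consider a limit of points with $\cF_y=0$, as $\vartheta\to0$.

Assume first that $y=y_c$ at the limit. On the tangent space of $\{y=y_c\}$ we have $D^2\cV=D^2\psi$, which is negative definite for $\theta$ small. This gives $i$ negative eigenvalues.

Otherwise $y<y_c$, $\cV=y$ and $0<\beta<1$ at the limit. The coefficient $\varpi''/\vartheta\kappa$ then tends to infinity. So it is enough to find $i-1$ negative directions for $D^2\cV$ in the kernel of $d(\cV-y)$. We set $x=(y_c-\psi)/\kappa>0$ and define $\xi(x)\geq0$ by $\Omega(\xi)+\xi=x$. Near our point the set $\{\cV=y\}$ is the graph of $\phi=y_c-\kappa\,\xi(x)$, and on its tangent space $D^2\cV=(1-\Omega')D^2\phi$. We compute
\[
D^2\phi=(1-\xi')D^2y_c+\xi'D^2\psi-\kappa\xi''(dx)^2-(\xi-x\xi')D^2\kappa .
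\]
We have $0\leq\xi'\leq1$, and the last term is $O(1/L)$. Given $x_1>0$, the function $\xi$ tends to $0$ in $C^2$ on compact subsets of $\{x\geq x_1\}$ as $L\to\infty$. There $D^2\phi$ is negative in the $i-1$ directions $z$. For $x<x_1$ we use the kernel of $dx$. Since $D^2\psi<0$, it remains to check that $D^2y_c$ is negative definite on $\ker dx$ at the points where $x=0$. This condition is open, so we can check it for $b=\theta=0$.

Now $x=0$ gives $\kappa(|z|^2-1)=E-a\leq E$. The kernel of $dx$ is given by
\[
2\kappa\,z\cdot\dot z=-\bigl(E-R\kappa(|z|^2-1)\bigr)\dot\sigma ,
\]
and on it
\[
D^2y_c=\bigl((R^2+R')\kappa(|z|^2-1)-2RE\bigr)\dot\sigma^2-2\kappa|\dot z|^2 .
\]
If $\dot\sigma=0$ this is negative for $\dot z\neq0$. Let $\dot\sigma=1$. If $|z|\leq1$, the first term is $\leq0$ and $\dot z\neq0$. If $|z|>1$, the first term is at most $(R'-R)E$, and
\[
2\kappa|\dot z|^2\geq\frac{(1-R)^2E^2}{2\kappa|z|^2}\geq\frac{(1-R)^2E}{4},
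\]
because $\kappa|z|^2\leq\kappa+E\leq2E$. Hence $D^2y_c\leq\bigl(R'-(1+R)^2/4\bigr)E<0$.
\end{proof}

\end{document}
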